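# ON THE INFIMUM OF A LÉVY PROCESS, THE AMERICAN PUT AND CONVEXITY OF THE EXERCISE BOUNDARY

Claude

*Autonomous unpublished manuscript*

Ekström [*J. Math. Anal. Appl.* **299** (2004) 147–156] and Chen, Chadam, Jiang and Zheng [*Math. Finance* **18** (2008) 185–197] proved that the exercise boundary of the finite horizon American put is convex in the Black–Scholes model. This article addresses the same question for a stock which jumps. Starting from the first passage argument of Alili and Kyprianou [*Ann. Appl. Probab.* **15** (2005) 2062–2080], we prove that the critical price is log-convex for every spectrally negative Lévy process with a monotone Lévy density. Conversely, in a jump diffusion, any upward jumps destroy convexity for an interval of interest rates. As an application, we find the behaviour of the boundary near expiry without assuming regular variation.

**1. Introduction.** Let $X=\{X_t:t\ge0\}$ be a nondeterministic Lévy process, with law $\mathbb P_x$ when issued from $x$, and put $\mathbb P=\mathbb P_0$. Fix an interest rate $r>0$ and suppose that

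$$\mathbb E[e^{X_1}]=e^r, \tag{1}$$

so that $e^X$ is the risk-neutral price of a stock paying no dividends. With the strike normalized to one and $v_0(x)=(1-e^x)^+$, the American put with time $t$ to expiry is worth

$$v(t,x)=\sup_{\tau\le t}\mathbb E_x[e^{-r\tau}v_0(X_\tau)], \tag{2}$$

where $\tau$ runs through stopping times. Its *exercise boundary* is

$$b(t)=\sup\{x:v(t,x)=1-e^x\},$$

and $e^{b(t)}$ is the *critical price*. We ask whether these functions are convex. Convexity of $b$ implies that of $e^b$.

When $X$ is a Brownian motion with drift, the answer is yes; see Ekström [15] and Chen, Chadam, Jiang and Zheng [11]. Later work has concerned dividends in that model. Chen, Cheng and Chadam [12] showed that convexity fails when the dividend rate is slightly larger than $r$, and Liu [23] considers dividend rates at most $r-\sigma^2/2$. The positive results depend on the maximum principle and on level curves of solutions of parabolic equations, in the tradition of Friedman and Jensen [16]. Such arguments use continuity of paths. Once there are jumps, the number of sign changes of a solution of the pricing equation can increase with time.

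For models with jumps, a good deal is known about the local behaviour of $b$. Continuity was obtained by Pham [26] and Lamberton and Mikou [20], and differentiability for jump diffusions by Bayraktar and Xing [4]. The behaviour at expiry is studied in [7, 20, 21, 22]. We know of no model with jumps of finite size for which convexity has been proved.

Our main result, Theorem 6, gives convexity of $b$ whenever $X$ has no upward jumps and its downward jumps satisfy the following condition.

**(M)** *The Lévy measure of $-X$ has a density $\pi$ on $(0,\infty)$ such that $e^{-y}\pi(y)$ is nonincreasing.*

No Gaussian component is needed, and the jumps may have infinite activity or unbounded variation. Neither hypothesis can simply be dropped (Theorem 7 and Proposition 10). In particular, a jump diffusion satisfying (M) has a convex boundary at every interest rate if and only if it has no upward jumps.

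The method comes from the treatment of the perpetual put by Alili and Kyprianou [1], who express first passage functionals through the infimum of $X$ at an exponential time. They found that the *atom* of this infimum at zero decides whether there is smooth pasting. We shall see that *log-concavity* of its exponentially tilted distribution function yields convexity of the finite horizon boundary. The proof uses no smoothness of $b$. The cases which we leave open are described in the last section.

**2. A fluctuation identity for stopped integrals.** In this section and the next, $X$ is spectrally negative, with Laplace exponent $\psi(\theta)=\log\mathbb E[e^{\theta X_1}]$ and Gaussian coefficient $\sigma\ge0$. Thus $\psi(1)=r$. Fix $\lambda>0$, put $\alpha=r+\lambda$, and let $\Phi>1$ solve $\psi(\Phi)=\alpha$.

Write $\overline X$ and $\underline X$ for the running supremum and infimum, and $\mathbf e_\alpha$ for an independent exponential time of rate $\alpha$. Define

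$$\mathcal E^+f(x)=\mathbb E_x[f(\overline X_{\mathbf e_\alpha})],\qquad \mathcal E^-f(x)=\mathbb E_x[f(\underline X_{\mathbf e_\alpha})].$$

We need the Wiener–Hopf factorization in the following form ([5], Chapters VI and VII, or [1], Sections 2 and 3.2):

$$\mathbb E_x[f(X_{\mathbf e_\alpha})]=\mathcal E^-\mathcal E^+f(x),\qquad \mathcal E^+f(x)=\Phi e^{\Phi x}\int_x^\infty e^{-\Phi y}f(y)\,dy, \tag{3}$$

and

$$\mathbb E[e^{\theta\underline X_{\mathbf e_\alpha}}]=\frac{\alpha}{\Phi}\,\frac{\theta-\Phi}{\psi(\theta)-\alpha},\qquad\theta\ge0. \tag{4}$$

Let $\tau_z^-=\inf\{t\ge0:X_t<z\}$. For exponential $Q$, the equality in the next lemma is Corollary 2 of [1]. The same argument works for general $Q$; compare [14] and [27].

LEMMA 1. *Let $Q$ be nondecreasing, with $|Q(x)|\le C(1+e^x)$. For every stopping time $\tau$,*

$$\mathbb E_x[e^{-\alpha\tau}\mathcal E^-Q(X_\tau)\mathbf 1_{(\tau<\infty)}]\ge\mathbb E_x[Q(\underline X_{\mathbf e_\alpha})\mathbf 1_{(\tau<\mathbf e_\alpha)}].$$

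*Equality holds if $\tau=\tau_z^-$ for some $z$.*

PROOF. By the strong Markov property and the lack of memory of $\mathbf e_\alpha$, the left-hand side equals $\mathbb E_x[Q(I)\mathbf 1_{(\tau<\mathbf e_\alpha)}]$, where $I$ is the infimum of $X$ over $[\tau,\mathbf e_\alpha]$. Always $I\ge\underline X_{\mathbf e_\alpha}$. If $\tau=\tau_z^-$, then $X\ge z$ before $\tau$ and $X_\tau\le z$, so the two infima agree. □

Let $\mathcal C$ be the class of functions $f(x)=F(e^x)$, where $F:[0,\infty)\to[0,\infty)$ is convex, vanishes near $0$, is not identically zero and grows at most linearly. Each $f\in\mathcal C$ is continuous and nondecreasing, and

$$\beta(f)=\sup\{x:f(x)=0\}$$

is finite. The class $\mathcal C$ is stable under translations, under $f\mapsto(\lambda\mathcal E^+f-r)^+$ and under $\mathcal E^-$. Moreover $\beta(\mathcal E^-f)=\beta(f)$, because $\mathbb P(\underline X_{\mathbf e_\alpha}>-\varepsilon)>0$ for every $\varepsilon>0$. Hence

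$$Tf=\alpha^{-1}\mathcal E^-\big[(\lambda\mathcal E^+f-r)^+\big] \tag{5}$$

defines a map $T:\mathcal C\to\mathcal C$. It preserves pointwise inequalities and commutes with translations.

COROLLARY 2. *For $f\in\mathcal C$,*

$$Tf(x)=\sup_\tau\mathbb E_x\int_0^\tau e^{-\alpha s}(\lambda f(X_s)-r)\,ds.$$

*The supremum is attained at $\tau_z^-$, where $z=\beta(Tf)$, and $\lambda\mathcal E^+f(z)=r$.*

PROOF. Put $Q=(\lambda\mathcal E^+f-r)/\alpha$. This function is continuous and nondecreasing, and it vanishes at $z=\beta(Q^+)$. By (3), the reward for $\tau=\infty$ is $\mathcal E^-Q(x)$. By the strong Markov property and Lemma 1, the reward for a general $\tau$ is

$$\mathcal E^-Q(x)-\mathbb E_x[e^{-\alpha\tau}\mathcal E^-Q(X_\tau)\mathbf 1_{(\tau<\infty)}]\le\mathbb E_x[Q(\underline X_{\mathbf e_\alpha})\mathbf 1_{(\tau\ge\mathbf e_\alpha)}]\le\mathcal E^-(Q^+)(x).$$

Both inequalities are equalities for $\tau=\tau_z^-$. □

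Formulae of the type (5) are familiar as a numerical tool; see [2, 8, 22]. What is new here is the qualitative property of $T$ in Proposition 5.

**3. Single crossings.** We first translate (M) into a property of the infimum. We then show that this property makes $T$ preserve an order on $\mathcal C$.

3.1. *The law of the infimum.* Define

$$V(x)=\mathbb E[e^{\underline X_{\mathbf e_\alpha}}\mathbf 1_{(-\underline X_{\mathbf e_\alpha}\le x)}],\qquad x\in\mathbb R.$$

LEMMA 3. *Under* (M), *$V$ is positive and log-concave on $(0,\infty)$.*

PROOF. We identify $V$ as a scale function, using the parent process construction of Hubalek and Kyprianou [17]. By (4), for $\theta>0$,

$$\int_0^\infty e^{-\theta x}V(x)\,dx=\frac{\alpha}{\Phi}\,\frac1{\theta\kappa(\theta)},\qquad\text{where }\ \kappa(\theta)=\frac{\psi(\theta+1)-\psi(\Phi)}{\theta+1-\Phi}.$$

Note that $\kappa(0)=\lambda/(\Phi-1)>0$. Insert

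$$\frac{e^{-(\theta+1)z}-e^{-\Phi z}}{\theta+1-\Phi}=-e^{-z}\int_0^ze^{-\theta y}e^{-(\Phi-1)(z-y)}\,dy$$

into the Lévy–Khintchine formula. This gives

$$\kappa(\theta)=\kappa(0)+\tfrac12\sigma^2\theta+\int_0^\infty(1-e^{-\theta y})\nu(y)\,dy,$$

where

$$\nu(y)=\int_0^\infty e^{-(\Phi-1)a}\,e^{-(y+a)}\pi(y+a)\,da.$$

The function $\nu$ is continuous, and $\int(1\wedge y)\nu(y)\,dy<\infty$ because $\kappa$ is finite. By (M), it is nonincreasing. Thus $\nu(y)=\Lambda(y,\infty)$ for a measure $\Lambda$ with $\int(z\wedge z^2)\Lambda(dz)<\infty$, and

$$\theta\kappa(\theta)=\kappa(0)\theta+\tfrac12\sigma^2\theta^2+\int_0^\infty(e^{-\theta z}-1+\theta z)\Lambda(dz).$$

This is the Laplace exponent of a spectrally negative Lévy process $Z$ with positive mean. So $V$ is a multiple of the scale function of $Z$, which is continuous and positive on $(0,\infty)$. The two-sided exit formula ([5], Theorem VII.8) reads

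$$\frac{V(x)}{V(x+a)}=\mathbb P(Z\text{ first leaves }[-x,a]\text{ at }a),\qquad x,a>0.$$

The right-hand side is nondecreasing in $x$. Hence $\log V$ is concave. □

3.2. *An order on $\mathcal C$.* Let $\mathcal D$ be the set of functions $D$ for which there are no points $x<y$ with $D(x)<0<D(y)$. For $f,g\in\mathcal C$, write

$$f\preceq g\quad\text{if}\quad f-g(\cdot+a)\in\mathcal D\ \text{ for every }a\in\mathbb R.$$

Informally, $f$ is flatter than $g$. The relation is unaffected by translating either function. This way of comparing profiles goes back to Kolmogorov, Petrovskii and Piskunov [18].

The operator $\mathcal E^-$ need not map $\mathcal D$ into itself. However, differences of ordered members of $\mathcal C$ have an additional monotonicity, and this will be enough.

LEMMA 4. *Suppose that $f\preceq g$ and $f(x)<g(x)$. Then, for $y>x$,*

$$e^{-y}(g(y)-f(y))\ge e^{-x}(g(x)-f(x)).$$

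PROOF. Take $0<\varepsilon<g(x)-f(x)$ and choose $a<0$ with $g(x+a)=f(x)+\varepsilon$. The function $f-g(\cdot+a)$ is negative at $x$, so $f(y)\le g(y+a)$. Since $g$ is a convex function of $e^x$, the map $z\mapsto e^{-z}(g(z)-g(z+a))$ is nondecreasing. Therefore

$$g(y)-f(y)\ge g(y)-g(y+a)\ge e^{y-x}(g(x)-f(x)-\varepsilon).$$

Let $\varepsilon\downarrow0$. □

3.3. *The action of the Wiener–Hopf factors.*

PROPOSITION 5. *Under* (M), *$f\preceq g$ implies $Tf\preceq Tg$.*

PROOF. We treat the two stages of (5) in turn.

*The supremum and the positive part.* Let $D=f-g(\cdot+a)\in\mathcal D$. If $\mathcal E^+D(x)<0<\mathcal E^+D(y)$ with $x<y$, then (3) gives

$$\int_x^ye^{-\Phi z}D(z)\,dz<0<\int_y^\infty e^{-\Phi z}D(z)\,dz,$$

which is impossible. So $\mathcal E^+D\in\mathcal D$. As $s\mapsto(\lambda s-r)^+$ is nondecreasing, it follows that $(\lambda\mathcal E^+f-r)^+\preceq(\lambda\mathcal E^+g-r)^+$.

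*The infimum.* It remains to show that $\mathcal E^-$ preserves the order. By translation invariance, it suffices to prove that $\mathcal E^-(f-g)\in\mathcal D$ whenever $f\preceq g$. Put $\Delta(x)=e^{-x}(f(x)-g(x))$. This function is bounded and continuous, it vanishes near $-\infty$, and

$$J(x):=e^{-x}\mathcal E^-(f-g)(x)=\int_{[0,\infty)}\Delta(x-y)\,V(dy).$$

If $\Delta\ge0$, there is nothing to prove. Otherwise let $\ell=\inf\{x:\Delta(x)<0\}$. Then $\Delta\ge0$ on $(-\infty,\ell]$, and so $J\ge0$ there. Also $\Delta(\ell)=0$, and $\Delta$ is nonincreasing on $[\ell,\infty)$ by Lemma 4. Let $m$ be the positive measure $-d\Delta$ on $(\ell,\infty)$.

By Lemma 3, $V$ is locally absolutely continuous on $(0,\infty)$; write $V'$ for its right derivative. For $x>\ell$, Fubini's theorem gives

$$\frac{J(x)}{V(x-\ell)}=\int_{-\infty}^{\ell}\Delta(z)\,\frac{V'(x-z)}{V(x-z)}\,\frac{V(x-z)}{V(x-\ell)}\,dz-\int_{(\ell,\infty)}\frac{V(x-a)}{V(x-\ell)}\,m(da). \tag{6}$$

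In the first integral $z<\ell$, so by log-concavity both ratios are nonnegative and nonincreasing in $x$. In the second integral $a>\ell$. The ratio there is zero for $x<a$ and, again by log-concavity, nondecreasing for $x\ge a$. Hence (6) is nonincreasing on $(\ell,\infty)$. Once $J$ is negative it stays negative, and so $J\in\mathcal D$. □

**4. The exercise boundary.** We return to a general $X$ satisfying (1). Put

$$u(t,x)=v(t,x)-(1-e^x),\qquad u_0(x)=(e^x-1)^+.$$

Since $e^{-rs+X_s}$ is a martingale,

$$\begin{aligned}u(t,x)&=\sup_{\tau\le t}\mathbb E_x\Big[e^{-r\tau}u_0(X_\tau)-\int_0^\tau re^{-rs}ds\Big]\\&=\sup_{\tau\le t}\mathbb E_x\Big[e^{-rt}u_0(X_t)\mathbf 1_{(\tau=t)}-\int_0^\tau re^{-rs}ds\Big].\end{aligned} \tag{7}$$

For the second line, note that replacing $\tau$ by $t$ on $\{X_\tau>0\}$ cannot lower the payoff in (2). The function $u$ is nonnegative, continuous in $x$ and nondecreasing in both variables. It vanishes exactly when $x\le b(t)$.

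The perpetual value $v_\infty=\lim_{t\uparrow\infty}v(t,\cdot)$ is given by Mordecki's formula ([25]; Theorem 3 of [1]),

$$v_\infty(x)=\mathbb E[(1-e^{x-x^*+\underline X_{\mathbf e_r}})^+],\qquad e^{x^*}=\mathbb E[e^{\underline X_{\mathbf e_r}}].$$

In particular, $v_\infty(x)=1-e^x$ exactly when $x\le x^*$. It follows that $x^*\le b\le0$ and that $b(t)\downarrow x^*$ as $t\uparrow\infty$. In the spectrally negative case, (4) with $\alpha=r$ gives $e^{x^*}=r/\psi'(1)$.

THEOREM 6. *Suppose that $X$ is spectrally negative and satisfies* (1) *and* (M). *Then $b$, and hence also $e^b$, is convex on $(0,\infty)$. If $X$ has unbounded variation, then $b$ is strictly convex.*

By a *jump diffusion* we mean the sum of $\mu t+\sigma B_t$, where $B$ is a Brownian motion and $\sigma>0$, and an independent compound Poisson process whose Lévy measure $\Pi$ satisfies $\int e^y\Pi(dy)<\infty$. When $r$ varies, $\sigma$ and $\Pi$ stay fixed and $\mu$ is determined by (1).

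THEOREM 7. *Let $X$ be a jump diffusion with $d:=\int(e^y-1)^+\Pi(dy)>0$. There is $r_0\in(0,d)$ such that, for every $r\in(r_0,d)$, neither $e^b$ nor $b$ is convex.*

Together, the two theorems give a characterization.

COROLLARY 8. *For a jump diffusion satisfying* (M), *the following are equivalent:*

(i) *$b$ is convex for every $r>0$;*

(ii) *$e^b$ is convex for every $r>0$;*

(iii) *$X$ has no upward jumps.*

In [11], convexity is used to study the Black–Scholes boundary near expiry. It can be put to the same use here. For spectrally negative $X$ and $\theta>1$, set

$$p(\theta)=\psi(\theta)-r,\qquad M(\theta)=\frac{p(\theta)}{r(\theta-1)}=\frac1{\mathbb E[e^{\theta\underline X_{\mathbf e_r}}]},$$

and

$$h(t)=\inf_{\theta>1}\frac{t\,p(\theta)+\log M(\theta)}{\theta}.$$

THEOREM 9. *If $X$ is spectrally negative and satisfies* (1), *then $-b(t)\le h(t)\le-x^*$ for all $t>0$. If, in addition,* (M) *holds and $X$ has unbounded variation, then*

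$$-b(t)\sim h(t)\qquad\text{as }t\downarrow0.$$

These results are proved in Section 6.

**5. Examples and comparison with existing literature.**

5.1. *The condition on the jumps.* With $\pi=0$, Theorem 6 reduces to the result of [11, 15]. The theorem also covers Kou's model [19] with downward jumps only, and its hyperexponential versions. It covers every spectrally negative process with self-decomposable marginals, since then $y\pi(y)$ is nonincreasing. Among these are the log-stable model of Carr and Wu [10], one-sided tempered stable processes, and a drift minus a gamma or inverse Gaussian subordinator. For the last two, the perpetual put has no smooth pasting (Theorem 6 of [1]).

On the other hand, Theorem 7 applies to every two-sided Kou model and to Merton's lognormal model [24]. The next example shows that downward jumps alone can also destroy convexity when (M) fails.

PROPOSITION 10. *Let $r=1$ and $X_t=2t-N_t\log2$, where $N$ is a Poisson process of rate $2$. Then* (1) *holds and $e^b$ is not convex.*

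PROOF. Here $\psi(\theta)=2\theta+2(2^{-\theta}-1)$, so $\psi(1)=1$ and $e^{x^*}=1/(2-\log2)$.

Suppose that $x+2t\le\log2$. After one jump we necessarily have $X_t\le0$, so in the second line of (7) it is best to stop at that jump. Before the first jump the path is deterministic. The only remaining choice is to stop at once, or to continue until the first jump or time $t$. Thus

$$u(t,x)=\big[e^{-3t}(e^{x+2t}-1)^+-\tfrac13(1-e^{-3t})\big]^+.$$

It follows that

$$e^{b(t)}=\tfrac13(e^t+2e^{-2t})\qquad\text{for }0<t<t_0:=\tfrac13\log4.$$

As $t\uparrow t_0$, this function tends to $2^{-1/3}$ and its derivative tends to zero. If the nonincreasing function $e^b$ were convex, it would equal $2^{-1/3}$ on $[t_0,\infty)$. But its limit at infinity is $1/(2-\log2)<2^{-1/3}$. □

5.2. *Behaviour near expiry.* Suppose that the hypotheses of Theorem 6 hold and $\psi(\theta)\sim C\theta^\gamma$ as $\theta\uparrow\infty$, with $1<\gamma\le2$. The infimum defining $h$ is asymptotically attained where $\gamma Ct\theta^\gamma=\log(1/t)$, and Theorem 9 gives

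$$-b(t)\sim(\gamma Ct)^{1/\gamma}\,(\log(1/t))^{1-1/\gamma}.$$

For $\gamma=2$ this is the rate $\sigma\sqrt{t\log(1/t)}$ of Barles, Burdeau, Romano and Samsoen [3]. For $1<\gamma<2$ it is the rate found by Lamberton and Mikou [21] for stable-like jumps.

Theorem 9 requires no such power behaviour. For instance, if $\pi(y)\sim Cy^{-2}$ as $y\downarrow0$ and $\sigma=0$, then $\psi(\theta)\sim C\theta\log\theta$, and we obtain $-b(t)\sim Ct\log(1/t)$.

**6. Proofs of Theorems 6, 7 and 9.** Until the proof of Theorem 7, $X$ is spectrally negative. We use Carr's randomization of the maturity [9].

Let $\Gamma_n$ be the $n$th arrival time of an independent Poisson process of rate $\lambda$. Define $v_n(x)$ by (2) with $\Gamma_n$ in place of $t$, allowing stopping times of the joint filtration, and put $u_n=v_n-(1-e^x)$. The function $v_n$ is nonincreasing and $1$-Lipschitz, and

$$v_0\le v_n\le v_{n+1}\le v_\infty\le1.$$

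Conditioning on the Poisson process shows that (7) holds for $u_n$, with $\Gamma_n$ in place of $t$.

Before $\Gamma_1$, a stopping time of the joint filtration agrees with a stopping time $\tau$ of $X$. Apply the strong Markov property at $\Gamma_1$ in the second line of (7), and integrate over the law of $\Gamma_1$. By induction and Corollary 2,

$$u_{n+1}(x)=\sup_\tau\mathbb E_x\int_0^\tau e^{-\alpha s}(\lambda u_n(X_s)-r)\,ds=Tu_n(x).$$

Thus $u_n\in\mathcal C$. The thresholds $b_n=\beta(u_n)$ are nonincreasing in $n$ and lie in $[x^*,0]$.

Convergence of randomized values is known in considerable generality [6]. We include the short argument, since we also need convergence of the thresholds.

LEMMA 11. *If $\lambda\to\infty$ and $n/\lambda\to t>0$, then $u_n\to u(t,\cdot)$ uniformly and $b_n\to b(t)$.*

PROOF. Let $G_s=e^{-rs}v_0(X_s)$ and

$$\omega(\delta)=r\delta+\mathbb E\Big[1\wedge\sup_{s\le\delta}|X_s|\Big].$$

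Given $\tau$ and $0<\delta<t$, compare both $G_{\tau\wedge\Gamma_n}$ and $G_{\tau\wedge t}$ with $G_{\tau\wedge(t-\delta)}$. As $v_0$ is $1$-Lipschitz with values in $[0,1]$, the strong Markov property gives

$$|\mathbb E_xG_{\tau\wedge\Gamma_n}-\mathbb E_xG_{\tau\wedge t}|\le2\omega(2\delta)+\mathbb P(|\Gamma_n-t|>\delta).$$

Adjoining an independent Poisson process does not change (2). Since $\Gamma_n\to t$ in probability and $\omega(0+)=0$, the first assertion follows. If $x>b(t)$, then eventually $u_n(x)>0$. Hence $\limsup b_n\le b(t)$.

For the other inequality, fix $\varepsilon>0$. Start $X$ at $x=b_n+\varepsilon$ and let $\rho$ be its exit time from $[b_n,b_n+2\varepsilon]$. Since $\rho\le\tau^-_{b_n}$, Corollary 2 and the Markov property show that

$$e^{-\alpha(s\wedge\rho)}u_n(X_{s\wedge\rho})+\int_0^{s\wedge\rho}e^{-\alpha a}(\lambda u_{n-1}(X_a)-r)\,da,\qquad s\ge0,$$

is a bounded martingale. Integrating $e^{\alpha s}$ against it over $[0,1]$ yields

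$$0\le u_n(x)=\mathbb E_x\Big[u_n(X_{1\wedge\rho})+\int_0^{1\wedge\rho}(\lambda u_{n-1}-\alpha u_n-r)(X_s)\,ds\Big].$$

Now $\lambda u_{n-1}\le\alpha u_n$, and $X$ has no upward jumps. Therefore

$$u_n(b_n+2\varepsilon)\ge r\,\mathbb E_x[1\wedge\rho].$$

The right-hand side is positive and does not depend on $n$ or $\lambda$. Since $u_n(b(t))\to0$, eventually $b_n+2\varepsilon>b(t)$. □

The next identity does not need (M). For related integral equations in the Brownian case, see [13].

LEMMA 12. *Write $\hat f(\theta)=\int_{\mathbb R}e^{-\theta x}f(x)\,dx$. For $t\ge0$ and $\theta>1$,*

$$\hat u(t,\theta)=\frac r\theta\int_0^\infty e^{-p(\theta)s-\theta b(t+s)}\,ds. \tag{8}$$

PROOF. Let $k_n=\lambda u_n-r$. Corollary 2 gives $\mathcal E^+k_n(b_{n+1})=0$. By the second formula in (3), and because $u_n$ vanishes below $b_{n+1}$,

$$(\mathcal E^+k_n)^+=\mathcal E^+\big(k_n\mathbf 1_{(b_{n+1},\infty)}\big)=\mathcal E^+\big(\lambda u_n-r\mathbf 1_{(b_{n+1},\infty)}\big).$$

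Take $\lambda>p=p(\theta)$. By the first formula in (3), the operator $\alpha^{-1}\mathcal E^-\mathcal E^+$ multiplies transforms by $1/(\alpha-\psi(\theta))=1/(\lambda-p)$. Hence

$$(\lambda-p)\hat u_{n+1}(\theta)=\lambda\hat u_n(\theta)-\frac r\theta e^{-\theta b_{n+1}}.$$

Since $0\le u_n(x)\le e^x\mathbf 1_{(x>x^*)}$, the transforms are bounded in $n$. Iteration gives

$$\hat u_n(\theta)=\frac r{\lambda\theta}\sum_{j\ge0}\Big(1-\frac p\lambda\Big)^je^{-\theta b_{n+j+1}}.$$

Put $n=\lfloor\lambda t\rfloor$ and let $\lambda\to\infty$, using Lemma 11 and dominated convergence. □

PROOF OF THEOREM 6. *Successive values become flatter.* Suppose that $u_1(x)<u_0(x+a)$. Then $u_0(x+a)=e^{x+a}-1$, and so $v_1(x)<(e^a-1)e^x$. This forces $a>0$. As $v_1$ is nonincreasing, the inequality persists to the right of $x$. Thus $u_1\preceq u_0$, and Proposition 5 gives

$$u_{n+1}\preceq u_n\qquad\text{for all }n\ge0.$$

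*Convexity.* Put $a_n=b_n-b_{n+1}$ and take $a>a_n$. The function $u_{n+1}-u_n(\cdot+a)$ is nonpositive on $(-\infty,b_{n+1}]$ and strictly negative at $b_{n+1}$. Since it belongs to $\mathcal D$, it is nonpositive everywhere. Letting $a\downarrow a_n$, we get

$$u_{n+1}\le u_n(\cdot+a_n). \tag{9}$$

Applying $T$ gives $u_{n+2}\le u_{n+1}(\cdot+a_n)$. Hence $b_{n+2}\ge b_{n+1}-a_n$, that is, $a_{n+1}\le a_n$.

So the sequence $(b_n)$ is convex for every $\lambda$. The piecewise linear function taking the value $b_n$ at $n/\lambda$ is then convex. By Lemma 11, it converges to $b$ on $(0,\infty)$. Therefore $b$ is convex.

*Strict convexity.* Iterating (9) and passing to the limit gives

$$u(t',x)\le u\big(t,x+b(t)-b(t')\big),\qquad0<t<t'. \tag{10}$$

Let $X$ have unbounded variation, so that $p(\theta)/\theta\to\infty$ ([5], Corollary VII.5). Suppose that $b$ is affine on $[t,t+2\delta]$ with slope $-c\le0$, where $t,\delta>0$. By (10), the continuous function

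$$D(x)=u(t,x+c\delta)-u(t+\delta,x)$$

is nonnegative. When $\hat D$ is computed from (8), the contributions from $s\le\delta$ cancel. Hence

$$\hat D(\theta)\le\frac{r}{\theta p(\theta)}\exp\{-\delta p(\theta)+\theta(c\delta-x^*)\}.$$

This decays faster than any exponential in $\theta$, so $D\equiv0$. Since $D(x)=(e^{c\delta}-1)e^x+O(1)$ as $x\to\infty$, we must have $c=0$. Being convex and nonincreasing, $b$ is then constant on $[t,\infty)$, and (10) gives $v(t,\cdot)=v_\infty$.

To see that this is impossible, choose a point $x$ and a compact interval $I\subset(x^*,\infty)$ such that the event $A=\{X_s\in I\text{ for all }s\le t\}$ has positive $\mathbb P_x$-probability. Mordecki's formula shows that $\min_I(v_\infty-v_0)>0$. Since $e^{-rs}v_\infty(X_s)$ is a supermartingale,

$$v(t,x)\le v_\infty(x)-e^{-rt}\,\mathbb P_x(A)\min_I(v_\infty-v_0)<v_\infty(x).\qquad\square$$

PROOF OF THEOREM 9. Write $y=-b$ and $p=p(\theta)$. Since $\hat u_0(\theta)=1/(\theta(\theta-1))$, identity (8) at $t=0$ becomes

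$$\int_0^\infty pe^{-ps+\theta y(s)}\,ds=M(\theta). \tag{11}$$

As $y$ is nondecreasing, the left-hand side is at least $e^{-pt+\theta y(t)}$. This gives $y(t)\le h(t)$. Letting $\theta\downarrow1$ in the definition of $h$ gives $h(t)\le-x^*$. Also $y(0+)=0$, because $\psi(\theta)=O(\theta^2)$ and so $\theta^{-1}\log M(\theta)\to0$.

Now assume (M) and unbounded variation, so that $p(\theta)/\theta$ and $M(\theta)$ tend to infinity. Let $c=c(t)\ge0$ be the right derivative of $y$ at $t$. By Theorem 6, $y(s)\le y(t)+c(s-t)$ for all $s>0$. Inserting this in (11), we find that

$$y(t)\ge ct+\frac1\theta\log\Big[M(\theta)\Big(1-\frac{\theta c}{p}\Big)\Big]\qquad\text{whenever }p>\theta c. \tag{12}$$

If $c(t)$ were bounded, then (12) with a fixed large $\theta$ would contradict $y(0+)=0$. Hence $c(t)\uparrow\infty$ as $t\downarrow0$.

Fix $\varepsilon\in(0,1)$. For small $t$, choose $\theta=\theta(t)>1$ with $\theta c=(1-\varepsilon)p(\theta)$. Then $\theta(t)\to\infty$, so eventually $\log\varepsilon\ge-\varepsilon\log M(\theta)$. By (12),

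$$y(t)\ge(1-\varepsilon)\frac{t\,p(\theta)+\log M(\theta)}\theta\ge(1-\varepsilon)h(t).\qquad\square$$

PROOF OF THEOREM 7. The mechanism is the one found for dividends in [12]. The boundary starts just below the strike and moves very little until the diffusion begins to feel the kink of the payoff.

Let $\eta=\Pi(\mathbb R)$ and $k(x)=\int u_0(x+y)\Pi(dy)$. Then $k$ is continuous, $k(0)=d$ and, for $x\le x'$,

$$k(x)\le e^{x-x'}k(x'),\qquad0\le k(x')-k(x)\le C(e^{x'}-e^x). \tag{13}$$

It therefore suffices to treat $r=k(-\varepsilon)$ for all sufficiently small $\varepsilon>0$. We then have $r\ge d/2$, and $\mu$ stays bounded. Constants $C$ below do not depend on $\varepsilon$. Put

$$L=\log\frac1\varepsilon,\qquad t_1=\frac{\varepsilon^2}{32\sigma^2L},\qquad t_2=576\,t_1=\frac{18\varepsilon^2}{\sigma^2L},\qquad\gamma=\frac1{600}.$$

We claim that, for small $\varepsilon$,

$$b(0+)\le-\varepsilon,\qquad b(t_2)\le-2\varepsilon,\qquad b(t_1)\ge-(1+\gamma)\varepsilon. \tag{14}$$

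Given (14), convexity of $e^b$ would imply

$$e^{-(1+\gamma)\varepsilon}\le\tfrac{575}{576}e^{-\varepsilon}+\tfrac1{576}e^{-2\varepsilon}.$$

This is false for small $\varepsilon$, because $\gamma<1/576$. It remains to prove (14).

*The two upper bounds.* Taking $\tau=t$ in (7) gives

$$u(t,x)\ge e^{-rt}\mathbb E_x[u_0(X_t)]-rt.$$

Keep only the paths with exactly one jump. By Fatou's lemma and (13), $\liminf_{t\downarrow0}u(t,x)/t\ge k(x)-r>0$ for $x>-\varepsilon$. This proves the first bound.

For the second, keep only the paths without jumps. Since $|\mu|t_2\le\varepsilon$ and $u_0(z)\ge z$,

$$u(t_2,-2\varepsilon)\ge e^{-(r+\eta)t_2}\,\varepsilon\,\mathbb P(\sigma B_{t_2}>4\varepsilon)-rt_2.$$

The probability is $\mathbb P(B_1>\sqrt{8L/9})=\varepsilon^{4/9+o(1)}$, while $t_2=o(\varepsilon^2)$. So the right-hand side is positive.

*The lower bound.* Let $x=-(1+\gamma)\varepsilon$ and $Y_s=x+\mu s+\sigma B_s$. We have

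$$u(t_1,\cdot)-u_0=v(t_1,\cdot)-v_0\le\mathbb E\Big[1\wedge\sup_{s\le t_1}|X_s|\Big]\le C\sqrt{t_1}.$$

Applying the strong Markov property at the first jump in the first line of (7), we get

$$u(t_1,x)\le\sup_{\tau\le t_1}\mathbb E\Big[e^{-(r+\eta)\tau}u_0(Y_\tau)+\int_0^\tau e^{-(r+\eta)s}R(Y_s)\,ds\Big], \tag{15}$$

where $R=k-r+C\sqrt{t_1}$ and $\tau$ runs through stopping times of $B$. We show that the right-hand side is zero by constructing a supersolution.

Let $H(z)=e^z-1-z$, define $\delta$ by $3\delta\sigma^2=d\gamma/16$, and set

$$F_\theta(s,y)=\delta\varepsilon\,\theta^{-2}e^{-2\sigma^2\theta^2s}H(\theta(y-x)),\qquad\mathcal L=\partial_s+\mu\partial_y+\tfrac12\sigma^2\partial_y^2.$$

Both $e^z$ and $|e^z-1|$ are at most $2H(z)+2$. Hence, if $\theta\ge4|\mu|/\sigma^2$,

$$\mathcal LF_\theta\le\tfrac12\delta\varepsilon\sigma^2\big[3-e^{-2\sigma^2\theta^2s}H(\theta(y-x))\big].$$

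Take $F=F_{\theta_1}+F_{\theta_2}$, with $\theta_1=t_1^{-1/2}$ and $\theta_2=4L/\varepsilon$. Writing $w=y-x$, we have, for $s\le t_1$,

$$\mathcal LF\le\frac{d\gamma\varepsilon}{16}-c_0\,\varepsilon H(\theta_1w),\qquad c_0=\tfrac12\delta\sigma^2e^{-2\sigma^2}.$$

We first check that $\mathcal LF+R\le0$. If $w\le\gamma\varepsilon/2$, then (13) gives $k(y)-r\le-d\gamma\varepsilon/8$, and this suffices since $\sqrt{t_1}=o(\varepsilon)$. If $w>\gamma\varepsilon/2$, then (13) gives $R(y)+d\gamma\varepsilon/16\le Cwe^w$. Since $\varepsilon\theta_1=\sigma\sqrt{32L}\to\infty$, the argument $\theta_1w$ is uniformly large. As $H(z)\ge ze^{z/2}$ for large $z$,

$$c_0\,\varepsilon H(\theta_1w)\ge c_0\,\varepsilon\theta_1\,we^w\ge Cwe^w,$$

as required.

Next we check that $F(s,y)\ge u_0(y)$ for $s\le t_1$. This is clear for $y\le0$. For $y>0$, use $2\sigma^2\theta_2^2t_1=L$, the bound $\theta_2w\ge4L+\theta_2y$, and $H(z)\ge e^z/2$ for large $z$. These give

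$$F_{\theta_2}(s,y)\ge\frac{\delta}{32L^2}e^{\theta_2y}\ge\frac{\delta\theta_2}{32L^2}(e^y-1)\ge u_0(y).$$

By Itô's formula,

$$e^{-(r+\eta)s}F(s,Y_s)+\int_0^se^{-(r+\eta)a}R(Y_a)\,da,\qquad s\le t_1,$$

is a supermartingale. Integrability holds because all functions involved grow at most exponentially. The process starts from $F(0,x)=0$, so (15) gives $u(t_1,x)=0$. This completes the proof of (14). □

**7. Conclusions and conjectures.** Writing each step of a randomized put in terms of the infimum at an exponential time reduces convexity of the boundary to log-concavity of one distribution function. This proves convexity for all spectrally negative models satisfying (M). Within jump diffusions satisfying (M), it also leads to an exact description of the models whose boundary is convex at every interest rate.

Some questions remain. We do not claim that (M) is necessary for a particular model, and we have not treated dividends. With dividends, $T$ no longer commutes with translations.

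The most natural next case is that of upward jumps with $r\ge d$. The boundary then starts at the strike [20, 22], and the obstruction used in Theorem 7 disappears. We conjecture that $b$ is convex in Kou's two-sided model whenever $r\ge d$. A proof would need a replacement for the first half of Proposition 5, since the supremum at an exponential time is no longer exponentially distributed.
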